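\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}

\title[Bounded drift of accessible points]{Bounded drift of accessible points in backward or forward time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
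Let $f$ be an orientation--preserving homeomorphism of the half--open annulus, $X$ a closed invariant set whose complement is a half--open annulus, and $\rho$ the prime end rotation number. We prove that either the rotation interval of $\partial X$ is $\{\rho\}$, or there is a time direction in which the semi--orbits of all accessible points are relatively compact and have bounded deviation from the rotation by $\rho$. When the interval is not $\{\rho\}$, uniform bounds hold in exactly one direction, and in the opposite one the accessible points spread over the whole interval. No compactness of orbits is assumed. Two examples show that the conclusions are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of an invariant domain of a surface homeomorphism can be studied in two ways. One can follow the orbits of its points, or one can replace it by Carath\'eodory's circle of prime ends, where the dynamics has a single rotation number. The two viewpoints meet at the \emph{accessible} points, the endpoints of arcs otherwise contained in the domain, because such an arc determines both a boundary point and a prime end.

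Throughout the paper, $f$ is an orientation--preserving homeomorphism of the half--open annulus $\A=S^1\times(-\infty,0]$ and $X$ is a non--empty closed invariant set such that $U=\A\setminus X$ is homeomorphic to $\A$. We fix a lift $F$ of $f$ to the universal cover $\pi\colon\At=\R\times(-\infty,0]\to\A$. The first coordinate in $\At$ is denoted $(\cdot)_1$, the preimages of $X$ and $U$ are $\X$ and $\Ut$, and $\rho$ is the prime end rotation number of $F$ in $U$. A semi--orbit of $F$ is \emph{bounded} if its projection to $\A$ is relatively compact.

Accessible periodic points rotate with speed $\rho$, as has been known since Cartwright and Littlewood \cite{CL}. Matsumoto \cite{Ma} proved that the prime end rotation numbers of an annular continuum belong to its rotation interval, which can be non--degenerate, as happens for Birkhoff attractors \cite{LC}. Koropecki, Le Calvez and Nassiri \cite{KLN} excluded boundary fixed points for a planar domain with non--zero prime end rotation number under a non--wandering hypothesis, and Koropecki and Passeggi \cite{KP} described the boundaries without fixed points when that number vanishes.

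The closest result to ours is due to Hern\'andez--Corbato \cite[Theorem 1]{HC}: either all bounded backward semi--orbits of accessible points have rotation number $\rho$, or all bounded forward ones do. He also showed that the \emph{deviation} $(F^n(p))_1-n\rho$ can be unbounded in both time directions. On the other hand, it is bounded along bounded backward semi--orbits if the forward semi--orbit of some accessible point is bounded and drifts in a suitable way, for instance linearly \cite[Section 8]{HC}.

We remove the boundedness hypothesis and show that the stronger conclusion, bounded deviation, can fail only if the whole of $\partial X$ rotates with speed $\rho$. Since rotation has no intrinsic meaning near the end of $\A$, we measure it between visits to compact sets, in the spirit of Le Roux \cite{LR}. The \emph{rotation interval} $I$ of $\partial X$ is the smallest closed interval of $[-\infty,+\infty]$ that contains $\rho$ and all the limits
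\[
\lim_{i\to\infty}\frac{(F^{n_i}(z_i))_1-(z_i)_1}{n_i},\qquad z_i\in\partial\X,\quad n_i\to+\infty,
\]
such that the points $\pi(z_i)$ and $\pi(F^{n_i}(z_i))$ stay in a compact subset of $\A$. For compact $\partial X$ this is the usual rotation interval, which contains $\rho$ anyway \cite{Ma,HC}.

\begin{theorem}\label{thm:main}
At least one of the following statements holds:
\begin{itemize}
\item $I=\{\rho\}$.
\item Every accessible point $p\in\X$ has a bounded backward semi--orbit and
\[\sup_{n\le0}\big|(F^n(p))_1-n\rho\big|<\infty.\]
\item Every accessible point $p\in\X$ has a bounded forward semi--orbit and
\[\sup_{n\ge0}\big|(F^n(p))_1-n\rho\big|<\infty.\]
\end{itemize}
\end{theorem}

In the first case the next corollary holds in both directions, by the definition of $I$. Thus Theorem \ref{thm:main} contains the dichotomy of \cite{HC} and extends it to all accessible points.

\begin{corollary}\label{cor:returns}
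There is a time direction such that, for every accessible $p\in\X$ and every compact $K\subset\A$, the quotient $(F^n(p))_1/n$ tends to $\rho$ as $n$ goes to infinity in that direction through the times at which $\pi(F^n(p))\in K$.
\end{corollary}

The bounds in Theorem \ref{thm:main} are uniform, and there is a converse in the opposite time direction. Define the \emph{depth} $d(p)$ of an accessible point $p\in\X$ as the infimum of the diameters of the paths that go from $\partial\At$ to $p$ inside $\Ut\cup\{p\}$.

\begin{theorem}\label{thm:precise}
Suppose that $I\neq\{\rho\}$. There is a unique sign $\varepsilon\in\{1,-1\}$ for which the following holds with some constant $C$.
\begin{enumerate}
\item For every $k$ there is $n_0$ such that every accessible point $p$ with $d(p)\le k$ satisfies
\[
d(F^n(p))\le C\quad\text{and}\quad\big|(F^n(p))_1-(p)_1-n\rho\big|\le 2k+C
\]
whenever $\varepsilon n\le-n_0$.
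\item For every $s\in I$ there are accessible points $q_n$ with $d(q_n)\le C$ such that
\[
\lim_{\varepsilon n\to+\infty}\frac{(F^n(q_n))_1-(q_n)_1}{n}=s.
\]
\end{enumerate}
\end{theorem}

In words, the accessible points of depth at most $C$ absorb all the others in one time direction, and in the other direction they detect the entire rotation interval of $\partial X$. For dissipative systems, Birkhoff attractors included, we can tell which direction is which.

\begin{corollary}\label{cor:dissipative}
Assume that every backward semi--orbit in $U$ is relatively compact in $U$, or else that $\partial X$ is compact and $f$ does not increase area in a neighborhood of it. If $I\ne\{\rho\}$ then $\varepsilon=1$. In any case, all bounded backward semi--orbits of accessible points have rotation number $\rho$.
\end{corollary}

One may hope to improve the rate in Corollary \ref{cor:returns} when $I=\{\rho\}$, or to replace the points $q_n$ in Theorem \ref{thm:precise} by a single accessible point that drifts. Neither is possible.

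\begin{theorem}\label{thm:examples}
There are examples of the following kinds, with $\partial X$ compact and $\rho=0$.
\begin{enumerate}
\item Given $\omega\colon\N\to\R$ with $\omega(n)=o(n)$, there is one with $I=\{0\}$ and accessible points $p,q$ such that $(F^{-n}(p))_1\ge\omega(n)$ and $(F^n(q))_1\ge\omega(n)$ for all large $n$.
\item There is one with $[0,1]\subset I$ in which the full orbit of every accessible point is relatively compact in $\At$.
\end{enumerate}
\end{theorem}

The second example also shows that the hypothesis $I\neq\{\rho\}$ cannot be reduced to the drift hypotheses of \cite{HC}. When $\rho$ is rational, the behavior in the first example requires a continuum of periodic points (Proposition \ref{prop:rational}). We do not characterize bounded deviation when $I=\{\rho\}$ and $\rho$ is irrational.

Sections \ref{sec:setting} and \ref{sec:primeends} contain the topological tools. In Section \ref{sec:traps} we introduce \emph{traps} and show that they force both conclusions of Theorem \ref{thm:precise}. The idea of comparing which of a free disk and its image is met first from inside $U$ is taken from \cite[Section 8]{HC}. The main new step is in Section \ref{sec:notraps}: in the absence of traps every small boundary disk can be joined to $\partial\At$ by a free continuum, and this forces $I=\{\rho\}$. The first half of that argument is related to the use of maximal cross--cuts in \cite{KLN}. Section \ref{sec:proofs} completes the proofs and Section \ref{sec:examples} contains the examples.

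\section{Setting}\label{sec:setting}

We give $\At$ the Euclidean metric and write $T(x,y)=(x+1,y)$. Paths are identified with their images when convenient. A set is \emph{free} for a map if it is disjoint from its image. Two symmetries will be used: replacing $F$ by $F^{-1}$, and conjugating by the reflection $(x,y)\mapsto(-x,y)$. Each one changes $\rho$ to $-\rho$ and $I$ to $-I$.

We need three classical facts.
\begin{itemize}
\item[(F1)] Two paths in a closed disk or half--plane whose endpoints lie on the boundary and are interlaced must intersect.
\item[(F2)] (Phragm\'en--Brouwer, see \cite{St}.) If a closed subset of a simply connected surface, possibly with boundary, separates two points, then one of its components does.
\item[(F3)] (Franks \cite[Proposition 1.3]{Fr}.) Let $G$ be an orientation--preserving homeomorphism of $\R^2$ and let $D,D'$ be disjoint free open disks. If $G^k(D)\cap D'\ne\emptyset$ and $G^l(D')\cap D\neq\emptyset$ for some $k,l\ge1$, then $G$ has a fixed point.
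\end{itemize}

The set $U$ contains $\partial\A$. Cap $\partial\A$ with a disk and add the end $e^-$ of $\A$ to obtain a sphere. The closure of the union of $U$ and the cap is a continuum, so its complementary components are open disks. Hence the components of $\interior X$ are open disks, with at most one exception $V_0$, for which $V_0\cup\{e^-\}$ is an open disk. If $V_0$ exists it is invariant, and we denote by $\rho_0$ the prime end rotation number of $F$ in $V_0$. Conditions involving $\rho_0$ are to be ignored otherwise.

\section{Prime ends, depth and shadows}\label{sec:primeends}

\subsection{Line of prime ends}

We refer to \cite{Mt} and \cite[Section 3]{HC} for the following facts. The prime end compactification of $U$ is a closed annulus to which $f|_U$ extends as a homeomorphism. Its universal cover is a band $\Ut\sqcup\LL$, where $\LL$ is the line of prime ends. Choose coordinates $(\theta,r)\in\R\times[-1,0]$ in the band so that $\LL=\{r=-1\}$, $\theta=(\cdot)_1$ on $\partial\At=\{r=0\}$, and $T$ acts as $(\theta,r)\mapsto(\theta+1,r)$.

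Every map $G=T^{-a}F^b$, $a,b\in\Z$, extends to the band. We use the same letter for the extension. Its translation number on $\LL$ is $\tau(G)=b\rho-a$, and therefore
\begin{equation}\label{eq:circle}
\big|\theta(G^j(\p))-\theta(\p)-j\tau(G)\big|<1\qquad(\p\in\LL,\ j\in\Z).
\end{equation}

A \emph{lead path} is a compact path in $\Ut$ that starts on $\partial\At$. For $x\in\Ut$, the lead path ending at $x$ on which $\theta$ is constant is denoted $v_x$. A \emph{lead line} is a path $\gamma\colon[0,1]\to\At$ with $\gamma(0)\in\partial\At$, $\gamma[0,1)\subset\Ut$ and $\gamma(1)\in\X$. Unlike in \cite{HC}, we do not require injectivity. A lead line \emph{lands} at the accessible point $\gamma(1)$, and in the band it converges to a prime end, which it is said to \emph{determine}.

\subsection{Depth}

The \emph{depth} $d(x)$ of $x\in\Ut$ is the infimum of the diameters of the lead paths ending at $x$. It is continuous and $T$--invariant. If a lead line $\gamma$ lands at $p$, then
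\[
d(p)\le\liminf_{t\to1}d(\gamma(t))\le\diam\gamma .
\]
Up to translation, all the lead paths and lead lines of diameter at most $k$ lie in one compact set. Thus a set of bounded depth has relatively compact projection, and any fixed power of $F$ moves it a bounded distance to a set of bounded depth.

\begin{lemma}\label{lem:osc}
There is $M>0$ such that the oscillation of $\theta$ on any connected set $Z\subset\Ut$ is at most $\diam Z+M$. Consequently,
\begin{equation}\label{eq:depth}
|\theta(x)-(x)_1|\le 2d(x)+M\qquad(x\in\Ut).
\end{equation}
\end{lemma}
\begin{proof}
Fix a lead line $\beta$ and a bound $N$ for $|\theta|$ and $|(\cdot)_1|$ along it. Let $x,y\in Z$. For each integer $j$ in the interval $(\theta(x)+N,\theta(y)-N)$, the path $T^j(\beta)$ separates $x$ from $y$ in the band, so $Z$ has a point whose first coordinate is within $N$ of $j$. Hence $\diam Z\ge\theta(y)-\theta(x)-4N-2$, and we take $M=4N+2$. For \eqref{eq:depth}, apply this to a lead path, at whose initial point $\theta=(\cdot)_1$.
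\end{proof}

From now on $L=M+2$.

\begin{lemma}\label{lem:straight}
Let $E\subset\At\setminus\partial\At$ be a compact set whose components have diameter at most $1$. If some lead path to $x$ avoids $E$, then there is one that avoids $E$ and on which $|\theta-\theta(x)|<L$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{y\in\Ut:|\theta(y)-\theta(x)|<L\}$ and let $x_0$ be the initial point of $v_x$. If the conclusion fails, (F2) gives a component $Z$ of $E\cap\Sigma$ that separates $x_0$ from $x$ in $\Sigma$. It meets $v_x$, so $|\theta-\theta(x)|\le M+1$ on $Z$. Therefore $Z\cup(\Ut\setminus\Sigma)$ is a closed subset of $\Ut$ that separates $x_0$ from $x$, and its components are $Z$ and two half--bands disjoint from $v_x$. By (F2) again, $Z$ separates $x_0$ from $x$ in $\Ut$. But these points are joined in the complement of $E$ by a segment of $\partial\At$ followed by the given lead path.
\end{proof}

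\subsection{Shadows}

The \emph{shadow} $S(B)$ of a compact set $B$ is the set of $x\in\Ut$ such that every lead path to $x$ meets $B$. It contains $B\cap\Ut$, and $G(S(B))=S(G(B))$ for $G=T^{-a}F^b$. The next lemma isolates an argument from \cite[Section 8]{HC}.

\begin{lemma}\label{lem:comb}
Let $B,B'\subset\At\setminus\partial\At$ be disjoint closed topological disks with $\diam B\le1$. Suppose that there are lead paths $\gamma_j$ that end in $B$, avoid $B'$ and satisfy $\max_{\gamma_j}\theta\to-\infty$. Then there is $c\in\R$ such that:
\begin{enumerate}
\item $S(B')\cap\{\theta\le c\}\subset S(B)$.
\item For every compact interval $J\subset(-\infty,c]$, the depth is bounded on $\{x\in\Ut\setminus S(B):\theta(x)\in J\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there are $x_j\in S(B')\setminus S(B)$ with $\theta(x_j)\to-\infty$. Lemma \ref{lem:straight} provides lead paths $\gamma'_j$ to $x_j$ that avoid $B$ and satisfy $\max_{\gamma_j'}\theta\to-\infty$. They all meet $B'$. Choose four paths $\gamma_{i},\gamma'_{j},\gamma_{k},\gamma'_{l}$ whose $\theta$--ranges are disjoint and appear in this order. The path--connected sets $\gamma_i\cup B\cup\gamma_k$ and $\gamma'_j\cup B'\cup\gamma'_l$ are disjoint and contain interlaced pairs of points of $\partial\At$. This contradicts (F1), so (1) holds for some $c$.

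Decrease $c$ so that $c+L<\min_{\gamma_1}\theta$. Given $J$, choose $j$ with $\max_{\gamma_j}\theta<\min J-L$, and let $Q$ be a compact half--disk of $\At$ containing $Y=\gamma_1\cup B\cup\gamma_j$. If $x\notin S(B)$ and $\theta(x)\in J$, Lemma \ref{lem:straight} gives a lead path to $x$ that avoids $Y$ and starts between the initial points of $\gamma_j$ and $\gamma_1$. If it left $Q$, a piece of it could be continued outside $Q$ back to $\partial\At$, against (F1). Hence $d(x)\le\diam Q$.
\end{proof}

\section{Traps}\label{sec:traps}

\begin{definition}
Let $G=T^{-a}F^b$ with $\tau(G)<0$. A \emph{trap} for $G$ is a closed round disk $B\subset\At\setminus\partial\At$, centered at a point of $\partial\X$ and of diameter at most $1$, such that:
\begin{itemize}
\item[(T1)] $B$ is free for $G$;
\item[(T2)] $\theta(G(x))\le\theta(x)-1$ for every $x\in S(B)$;
\item[(T3)] there are lead paths $\gamma_j$ that end in $B$, avoid $G(B)$ and satisfy $\max_{\gamma_j}\theta\to-\infty$.
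\end{itemize}
If $\tau(G)>0$, traps are defined in the same way with $-\theta$ in place of $\theta$.
\end{definition}

In the two proofs of this section we assume, after a reflection, that $\tau(G)<0$. We write $S=S(B)$ and take the constant $c$ given by Lemma \ref{lem:comb} for $B$ and $G(B)$. By part (1) of that lemma and (T2),
\begin{equation}\label{eq:invariant}
x\in S,\ \theta(x)\le c\quad\Longrightarrow\quad G^j(x)\in S,\ \ \theta(G^j(x))\le c-j\quad\text{for all }j\ge0.
\end{equation}

\begin{proposition}\label{prop:escape}
Suppose that $G=T^{-a}F^b$ has a trap and $b\ge1$. Then $d$ is unbounded on $\Ut$, and there is $C_0$ such that $d\circ F^n\to+\infty$ uniformly on $\{x\in\Ut:d(x)>C_0\}$ as $n\to+\infty$.
\end{proposition}
\begin{proof}
Let $y\in S$. Every lead path to $y$ meets $B$, so $(y)_1\ge\min(B)_1-d(y)$. Together with \eqref{eq:depth} this gives
\begin{equation}\label{eq:deep}
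3d(y)\ge\min(B)_1-M-\theta(y)\qquad(y\in S).
\end{equation}
In particular, $d$ is unbounded on the endpoints of the paths in (T3).

Let $C_0$ be the bound in Lemma \ref{lem:comb} (2) for $J=[c-1,c]$, and suppose that $d(x)>C_0$. After a translation $\theta(x)\in J$, and then $x\in S$. By \eqref{eq:invariant} and \eqref{eq:deep},
\[
3d(F^{bj}(x))=3d(G^j(x))\ge j+\min(B)_1-M-c .
\]
The remaining iterates also have depth tending uniformly to infinity, because $F^{-1},\dots,F^{-b}$ send sets of bounded depth to sets of bounded depth.
\end{proof}

\begin{proposition}\label{prop:spread}
Let $B$ be a trap for $G=T^{-a}F^b$. There are $k>0$ and accessible points $u_j$, $j\ge1$, such that $d(u_j)\le k$, $|(u_j)_1|\le k$ and $G^j(u_j)\in B$.
\end{proposition}
\begin{proof}
A lead path that ends in $B$ can be extended to a lead line by moving straight towards the center of $B$ until $\X$ is hit. On the added segment $\theta$ varies by at most $M+1$. By (T3) we obtain a lead line that ends with a segment in $B$ and determines a prime end $\p$ with
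\[
J:=[\theta(\p)-L-1,\theta(\p)+L+1]\subset(-\infty,c].
\]

Fix $j\ge1$. By \eqref{eq:circle}, a point $x\in\Ut$ of this segment close enough to its end satisfies $\theta(x)\le c$ and $|\theta(G^j(x))-\theta(\p)-j\tau(G)|<1$. By \eqref{eq:invariant} the path $v_{G^j(x)}$ meets $B$. It does not meet $G(B)$ first, since its points in $G(B)$ belong to $S$ by Lemma \ref{lem:comb} (1). Stop it when it reaches $B$ and extend it as above. We get a lead line $\beta$ that avoids $G(B)$, lands at a point $w\in B$ and determines a prime end $\w$ with $|\theta(\w)-\theta(\p)-j\tau(G)|<L$. By \eqref{eq:circle}, $\theta(G^{-j}(\w))$ is in the interior of $J$.

Let $y\in\beta\cap\Ut$ be close to the end of $\beta$, so that $\theta(G^{-j}(y))\in J$. Since $y\notin S(G(B))$, we have $G^{-1}(y)\notin S$, and then $G^{-j}(y)\notin S$ by \eqref{eq:invariant}. Lemma \ref{lem:comb} (2) and \eqref{eq:depth} bound the depth and the first coordinate of $G^{-j}(y)$ independently of $j$ and $y$. The same bounds hold for $u_j=G^{-j}(w)$.
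\end{proof}

\section{Rotation in the absence of traps}\label{sec:notraps}

\subsection{Twisting}

We first make a modification away from $\partial X$, of a kind that is common in this subject. Let $G=T^{-a}F^b$ with $\tau(G)\le-2L-1$. By \eqref{eq:circle}, continuity and periodicity, there is $r_0>-1$ such that
\begin{equation}\label{eq:collar}
\theta(G(x))<\theta(x)-2L\quad\text{whenever}\quad\min\{r(x),r(G(x))\}\le r_0 .
\end{equation}
Take a continuous function $\kappa\ge0$ on $[-1,0]$ that vanishes near $-1$ and is sufficiently large on $[r_0,0]$. Let $\Theta$ be the homeomorphism of $\At$ given by $(\theta,r)\mapsto(\theta-\kappa(r),r)$ on $\Ut$ and by the identity on $\X$. Then $G_*=\Theta\circ G$ preserves orientation, commutes with $T$, equals $G$ on a neighborhood of $\X$, and satisfies
\begin{equation}\label{eq:twist}
\theta(G_*(x))<\theta(x)-2L\qquad(x\in\Ut).
\end{equation}

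\subsection{Free hanging continua}

\begin{lemma}\label{lem:hanging}
Let $G=T^{-a}F^b$ with $\tau(G)\le-2L-1$, and assume that neither $G$ nor $G^{-1}$ has a trap. Let $z\in\partial\X$ with $G(z)\ne z$. For every sufficiently small closed round disk $B$ centered at $z$ there is an arc $\gamma\subset\Ut$ from $\partial\At$ to $B$, meeting these two sets only at its endpoints, such that $\gamma\cup B$ is free for $G_*$.
\end{lemma}
\begin{proof}
Take $B$ so small that it is free for $G$ and misses $\{r\ge r_0\}$, that $G_*^{\pm1}=G^{\pm1}$ on $B$, and that $B$ and $G^{\pm1}(B)$ have diameter at most $1/2$. Then $S(B)\subset\{r<r_0\}$, so by \eqref{eq:collar} conditions (T1) and (T2) hold for both $G$ and $G^{-1}$. Put $E=G(B)\cup G^{-1}(B)$.

\medskip
\noindent\emph{Claim:} Some lead path ends in $B$ and avoids $E$.
\smallskip

Suppose not, and fix a lead path $\alpha$ that ends in $B$. For $j\in\Z$, let $t_j$ be the first time at which $\alpha$ meets $G_*^j(B)$, or $+\infty$ if it never does. If $t_j$ is finite, the lead path $G_*^{-j}(\alpha[0,t_j])$ ends in $B$, so it meets $E$ before its endpoint. That is,
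\[
t_j<+\infty\quad\Longrightarrow\quad\min\{t_{j-1},t_{j+1}\}<t_j .
\]
Since $t_0$ is finite, induction shows that either $t_0>t_{-1}>t_{-2}>\cdots$ or $t_0>t_1>t_2>\cdots$. In the first case the lead paths $G_*^j(\alpha[0,t_{-j}])$, $j\ge1$, end in $B$ and avoid $G(B)$, and $\theta$ tends uniformly to $-\infty$ on them by \eqref{eq:twist}. Thus $B$ is a trap for $G$. In the second case the paths $G_*^{-j}(\alpha[0,t_j])$ show that $B$ is a trap for $G^{-1}$. This proves the claim.
\medskip

By Lemma \ref{lem:straight}, we can choose the path in the claim so that $\theta$ oscillates by less than $2L$ on it. It is then free for $G_*$ by \eqref{eq:twist}. It contains an arc $\gamma$ from $\partial\At$ to $B$ that meets these sets only at its endpoints. As $\gamma$ and $B$ are free and $\gamma$ avoids $G_*^{\pm1}(B)$, the union $\gamma\cup B$ is free.
\end{proof}

The next lemma is a form of the classical fact that twisting about a boundary component forces arcs to meet their images. The proof is Nielsen's argument with the circle at infinity, as used for instance in \cite{HKM}.

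\begin{lemma}\label{lem:nielsen}
Let $\Phi$ be a lift of an orientation--preserving homeomorphism of $\A$ that moves every point of $\partial\At$ to the left. Suppose that $\Phi(z)=T^m(z)$ for some $z\in\At\setminus\partial\At$ and $m\ge1$. Then no path from $\partial\At$ to $z$ is free for $\Phi$.
\end{lemma}
\begin{proof}
Let $\alpha$ be such a path and $Z=\pi^{-1}(\pi(z))$. Stop $\alpha$ at its first visit to $Z$ and remove the endpoint. Give $\A\setminus\{\pi(z)\}$ a complete hyperbolic metric with geodesic boundary and two cusps. Its universal cover is a convex subset of the hyperbolic plane, and it also covers $\At\setminus Z$. Choose a boundary geodesic $\ell$ of this cover, and let $\check T$ be the hyperbolic translation along $\ell$ that lifts $T$. Lift $\alpha$ to a path $\check\alpha$ starting at $x\in\ell$. It converges to a parabolic fixed point $\xi$.

The map $T^{-m}\Phi$ fixes $Z$ pointwise. Its projection to $\A$ is isotopic to the identity relative to $\pi(z)$, the boundary being allowed to rotate, because the pure mapping class group of the thrice--punctured sphere is trivial. Lifting the isotopy, we obtain a lift $\Psi$ of $T^{-m}\Phi$ that preserves $\ell$ and such that $\Psi(\check\alpha)$ still converges to $\xi$. Then $\check T^m\Psi(\check\alpha)$ is a lift of $\Phi(\alpha)$. It converges to $\check T^m(\xi)$ and starts at a point $x'\in\ell$ that lies between the repelling fixed point of $\check T$ and $x$.

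Both lifted paths lie in the closed half--disk bounded by $\ell$ and an arc at infinity. On that arc $\check T$ moves points towards its attracting fixed point. So $x',x,\check T^m(\xi),\xi$ appear in this cyclic order on the boundary of the half--disk, and the paths intersect by (F1).
\end{proof}

\subsection{An upper bound for the rotation interval}

\begin{proposition}\label{prop:upper}
Let $H=T^{-a}F^b$ with $b\ge1$, $\tau(H)\le-2L-3$ and $a/b\neq\rho_0$. If none of the maps $(T^mH)^{\pm1}$, $m=0,1,2$, has a trap, then $\sup I\le a/b$.
\end{proposition}
\begin{proof}
\emph{Step 1: every fixed point of $H$ in $\X$ lies in $\pi^{-1}(V_0)$.} Suppose that $H$ fixes another point $z_0\in\X$. We find $m\in\{1,2\}$ and a possibly degenerate segment $\lambda\subset\X$ from $z_0$ to a point $z\in\partial\X$ that is free for $T^mH$.

If $z_0\in\partial\X$, take $\lambda=\{z_0\}$ and $m=1$. Otherwise $z_0$ lies in a component $V$ of $\interior\X$ that projects onto a disk, so $H(V)=V$ and the translates of $V$ are pairwise disjoint. Let $\lambda$ join $z_0$ to a nearest point $z$ of $\partial V\subset\partial\X$, and choose $m\in\{1,2\}$ with $T^mH(z)\ne z$. Since $\lambda\setminus\{z\}\subset V$ is mapped into $T^m(V)$, the segment is free.

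Put $G=T^mH$. For a small disk $B$ centered at $z$, the set $B\cup\lambda$ is free for $G_*$. Let $\gamma$ be the arc given by Lemma \ref{lem:hanging}. It lies in $\Ut$, so it misses $G_*^{\pm1}(\lambda)\subset\X$. Hence $\gamma\cup B\cup\lambda$ is free for $G_*$, and it contains a path from $\partial\At$ to $z_0$. As $G_*(z_0)=T^m(z_0)$, this contradicts \eqref{eq:twist} and Lemma \ref{lem:nielsen}.

\medskip
\emph{Step 2: removal of the fixed points.} By Step 1 and \eqref{eq:twist}, the fixed points of $H_*$ lie in $\pi^{-1}(V_0)$. If $V_0$ exists, identify its union with its prime ends with $S^1\times(-\infty,0]$, and lift to get coordinates $(\theta',r')$. Since $a/b\ne\rho_0$, the map $H$ changes $\theta'$ strictly in one direction on a strip around $\{r'=0\}$. Compose $H_*$ with a twist $(\theta',r')\mapsto(\theta'+\kappa'(r'),r')$ in that direction, with $\kappa'$ zero near $0$ and large enough in absolute value on each level outside a smaller strip. The composition changes $\theta'$ strictly everywhere on $\pi^{-1}(V_0)$.

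We obtain an orientation--preserving homeomorphism $\Phi$ of $\At$ without fixed points that commutes with $T$ and equals $H_*$ on a neighborhood of $\Ut\cup\partial\X$. On $\partial\At$ it has the form $(x,0)\mapsto(\phi(x),0)$ with $\phi(x)<x$. Extend it to the plane by $\Phi(x,y)=(\phi(x),y)$ for $y\ge0$. The extension has no fixed points.

\medskip
\emph{Step 3: the estimate.} Let $K\subset\partial X$ be compact. By Lemma \ref{lem:hanging} there are finitely many $\Phi$--free sets $A_i=\gamma_i\cup B_i$ such that the translates of the disks $B_i$ cover $\pi^{-1}(K)$.

Let $A$ and $A'$ be translates of two of these sets, possibly the same one, with $\max(A)_1<\min(A')_1$. We claim that $\Phi^k(A)\cap A'=\emptyset$ for all $k\ge1$. Let $(u,0)$ and $(u',0)$ be the points where they meet $\partial\At$. Add to $A$ the segment from $(u,0)$ to $(\phi(u'),1)$, and to $A'$ the segment from $(u',0)$ to $(u',1)$. The enlarged sets are disjoint. They are free, since $\Phi$ preserves the horizontal lines of the upper half--plane and has no fixed points. Each is a disk with an arc attached, so they have disjoint free neighborhoods $D,D'$ that are open disks. By construction $\Phi(D')$ meets $D$, and the claim follows from (F3).

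As $\Phi=H$ on $\partial\X$, there is therefore a constant $C_K$ such that
\[
(H^k(z))_1-(z)_1\le C_K\quad\text{whenever }k\ge1\text{ and }\pi(z),\pi(H^k(z))\in K .
\]
Apply this to the compact set $\bigcup_{0\le i<b}f^{-i}(K)$ and write $n=kb+i$ with $0\le i<b$. We find that $(F^n(z))_1-(z)_1-na/b$ is bounded above, over all $n\ge b$ and $z$ with $\pi(z),\pi(F^n(z))\in K$. Since also $\rho<a/b$, we conclude that $\sup I\le a/b$.
\end{proof}

\section{Bounded drifts}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:precise}]
Suppose that $I\ne\{\rho\}$. Let $s\neq\rho,\rho_0$ be a rational number in the interior of $I$, and write $s=a/b$ with $b$ large, not necessarily in lowest terms. Proposition \ref{prop:upper}, applied after a reflection if $s<\rho$, gives an integer $m$ with $|m|\le2$ such that $T^{m-a}F^b$ or its inverse has a trap.

Replacing $F$ by $F^{-1}$ if necessary, assume that some $T^{-a}F^b$ with $b\ge1$ has a trap. We prove (1) and (2) with $\varepsilon=1$. By Proposition \ref{prop:escape}, for every $k$ there is $n_0$ such that
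\begin{equation}\label{eq:absorb}
x\in\Ut,\ d(x)\le k+1,\ n\le-n_0\quad\Longrightarrow\quad d(F^n(x))\le C_0 .
\end{equation}
Let $p$ be accessible with $d(p)\le k$. Take a lead line of diameter at most $k+1$ that lands at $p$, and let $\p$ be the prime end it determines. Apply \eqref{eq:absorb} and \eqref{eq:depth} to its points and pass to the limit. For $n\le-n_0$ we get $d(F^n(p))\le C_0$ and
\[
|\theta(\p)-(p)_1|\le2k+2+M,\qquad|\theta(F^n(\p))-(F^n(p))_1|\le2C_0+M .
\]
With \eqref{eq:circle}, this proves (1) for $C=2C_0+2M+3$. Theorem \ref{thm:main} follows.

No map $T^{-a}F^b$ with $b\le-1$ has a trap. Otherwise Proposition \ref{prop:escape}, applied to $F^{-1}$, would give a point of $\Ut$ whose depth tends to infinity in backward time, against \eqref{eq:absorb}. By the first paragraph, the quotients $a/b$ such that $b\ge1$ and $T^{-a}F^b$ has a trap are dense in $I$. The set of $s\in[-\infty,+\infty]$ for which (2) holds with our constant $C$ is closed, by a diagonal argument. So it suffices to prove (2) for one of these quotients.

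Take $k$ and $u_j$ from Proposition \ref{prop:spread}, and let $n_0$ correspond to $k$ in (1). Write a large $n$ as $bj+i$ with $n_0\le i<n_0+b$, and set $q_n=F^{-i}(u_j)$. By (1), $d(q_n)\le C$ and $(q_n)_1$ is bounded. Moreover $F^n(q_n)=F^{bj}(u_j)\in T^{aj}(B)$, where $B$ is the trap. Hence $((F^n(q_n))_1-(q_n)_1)/n\to a/b$.

Finally, (2) with $s\ne\rho$ is incompatible with (1) for the opposite sign, so $\varepsilon$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dissipative}]
Suppose that $\varepsilon=-1$. By the previous proof some $T^{-a}F^b$ with $b\le-1$ has a trap. Proposition \ref{prop:escape} gives a non--empty open set $O\subset U$ such that the depth tends uniformly to infinity on the lifts of $f^{-n}(O)$. The depth is bounded on the lift of each compact subset of $U$, so $f^{-n}(O)$ eventually misses each such subset. This contradicts the first hypothesis. Under the second one $\overline U$ is compact, so the sets $f^{-n}(O)$ approach $\partial X$ and their areas tend to $0$. This is impossible, as these areas are positive and eventually non--decreasing. The last assertion follows from Theorem \ref{thm:precise} if $I\neq\{\rho\}$ and from the definition of $I$ otherwise.
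\end{proof}

For rational $\rho$, Lemma \ref{lem:comb} gives information even if $I=\{\rho\}$. The following statement complements \cite[Theorem 2]{HC}, where single periodic points are obtained.

\begin{proposition}\label{prop:rational}
Suppose that $\rho=a/b$, $b\ge1$, and that the fixed point set of $G=T^{-a}F^b$ in $\partial\X$ contains no non--degenerate continuum. Then there is a time direction in which all bounded semi--orbits of accessible points have bounded deviation.
\end{proposition}
\begin{proof}
If $\theta$ is bounded near each point of $\partial\X$, then $\theta-(\cdot)_1$ is bounded near the lift of each compact subset of $\partial X$, and \eqref{eq:circle} gives the conclusion in both directions. Otherwise, after a reflection, there are points $x_j\in\Ut$ converging to some $z\in\partial\X$ with $\theta(x_j)\to-\infty$. The initial points of $v_{x_j}$ go to infinity. Final subarcs of $v_{x_j}$ of diameter $1$ thus subconverge to a non--degenerate continuum of points with the same property as $z$. So we may assume that $G(z)\neq z$.

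Take a small free disk $B$ centered at $z$, and stop each $v_{x_j}$ when it first meets $B\cup G(B)$. If infinitely many of these paths end in $B$, Lemma \ref{lem:comb} applies to $B$ and $G(B)$. If not, their images under $G^{-1}$ show that it applies to $B$ and $G^{-1}(B)$. By time reversal, assume the former. Then $x\in S(B)$ and $\theta(G(x))\le c$ imply $G(x)\in S(B)$.

Let $\gamma$ be a lead line that lands at $p$ and determines $\p$. After a translation, it misses $B$ and $J=[\theta(\p)-1,\theta(\p)+1]\subset(-\infty,c]$. Given $j\ge0$, points $y\in\gamma\cap\Ut$ near the end of $\gamma$ satisfy $\theta(G^{-i}(y))\in J$ for $0\le i\le j$, by \eqref{eq:circle}. Inductively $G^{-j}(y)\notin S(B)$. By Lemma \ref{lem:comb} (2) and \eqref{eq:depth}, all the points $G^{-j}(p)$ lie in a compact subset of $\At$. Hence $p$ has bounded backward deviation.
\end{proof}

\section{Examples}\label{sec:examples}

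We use below that an accessible periodic point has rotation number $\rho$. This is classical, and it also follows from Corollary \ref{cor:returns}.

\subsection{Sublinear drift}

The first construction is a variant of those in \cite[Sections 7 and 8]{HC}.

\begin{proof}[Proof of Theorem \ref{thm:examples} (1)]
Choose a smooth, concave, unbounded function $\sigma\colon[0,\infty)\to[2,\infty)$ with $\sigma(0)=2$, $\sigma'>0$, $\sigma'\to0$ and $\sigma(n)\ge\omega(n)$ for large $n$. Let $\xi$ be a bounded, locally Lipschitz function that vanishes on $[0,1]$ and equals $\sigma'\circ\sigma^{-1}$ on $[2,\infty)$. Introduce spiral coordinates $(v,u)\in S^1\times[0,\infty)$ on $S^1\times(-1,0]$ by $(x,y)=(v+u,e^{-u}-1)$. Let $f$ be the time--one map of
\[
\dot v=0,\qquad\dot u=\cos(2\pi v)\,\xi(u),
\]
and let $F$ be the lift given by the flow. Since $\xi\to0$, both extend by the identity to $\{y\le-1\}$. Put
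\[
X=\{y\le-1\}\cup\{v\in\{0,1/2\},\ u\ge1\}.
\]
The tips of the two spirals are accessible and fixed by $F$, so $\rho=0$. The points $q=(0,2)$ and $p=(1/2,2)$, in spiral coordinates, are accessible and satisfy $(F^n(q))_1=\sigma(n)$ and $(F^{-n}(p))_1=\sigma(n)+1/2$. Theorem \ref{thm:main} shows that $I=\{0\}$.
\end{proof}

\subsection{Rotation that no accessible point detects}

We start with an attractor that has a dense set of non--drifting orbits and a fixed point of rotation number $1$. We wind a ray around it, and then make the drifting points of the ray inaccessible. The last step uses the shrinking technique that goes back to Bing \cite{Bi}.

\begin{proof}[Proof of Theorem \ref{thm:examples} (2)]
\emph{Step 1: an attractor.} Let $\psi$ be the $1$--periodic function that takes the values $\frac{99}{100},-3,\frac1{10},-\frac1{10},-3,\frac{99}{100}$ at $0,\frac14,\frac25,\frac35,\frac34,1$ and is affine in between. The formula
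\[
F_0(x,y)=(x+y',y'),\qquad y'=\frac{y}{100}+\psi(x),
\]
defines a lift of an orientation--preserving homeomorphism $f_0$ of $S^1\times\R$. The annulus $A=S^1\times[-4,4]$ is mapped into its interior, and every forward orbit enters it. On $Q=[\frac25,\frac35]\times[-4,4]$ the first coordinate of $F_0$ is $\frac12+\frac y{100}$, so $F_0(Q)\subset\interior Q$. The set $W$ of points whose forward orbit enters $\pi(Q)$ is open and invariant, and the lifts of its points have relatively compact forward orbits.

The set $W$ is dense. Indeed, consider a non--degenerate segment in $\R\times[-4,4]$ with slope in $[-2,2]$ that misses $\pi^{-1}(W)$. It lies between two consecutive translates of $Q$, so it splits into at most four pieces on which $F_0$ is affine and $|\psi'|>15$. The image of each piece is a segment of the same kind, with horizontal length at least $13$ times that of the piece. Iterating gives arbitrarily long segments of this kind, which is absurd. So $W$ is dense in $A$, and hence everywhere.

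On the attractor $\Lambda=\bigcap_{n\ge0}f_0^n(A)$ we have $\max y\le\frac1{100}\max y+\frac{99}{100}$, that is, $y\le1$. The point $z_1=(0,1)$ satisfies $F_0(z_1)=T(z_1)$, so $\pi(z_1)\in\Lambda$. The open vertical ray above it lies in the upper component $U_0$ of the complement of $\Lambda$.

\medskip
\emph{Step 2: a ray.} The region between $\{y=4\}$ and its image is a fundamental domain for $f_0|_{U_0}$. Thus $U_0$ has coordinates $(\vartheta,t)\in S^1\times\R$ in whose lift $F_0$ reads $(\vartheta,t)\mapsto(\vartheta,t+1)$. By the Kuratowski--Ulam theorem we can choose them so that $W$ meets $\ell=\{\vartheta=0\}$ in a dense subset of $\ell$ containing $(0,0)$. The compact set $K=(\{0\}\times[0,1])\setminus W$ is nowhere dense in $\ell$ and lies in the interior of $D=[-\frac14,\frac14]\times[\delta,1-\delta]$ for some $\delta>0$. The iterates of $D$ are pairwise disjoint.

Add to the upper end the circle $\{t=-\infty\}$ and a closed collar beyond it, and extend $f_0$ and $F_0$ by the identity there. Collapse the arc $\{|\vartheta|\le\frac14,\ t=-\infty\}$ to a point $o$. The resulting surface is a half--open annulus, which we identify with $\A$. Let $U_1$ be the union of $U_0$ and the added points. Note that $f_0^n(D)$ shrinks to $o$ as $n\to-\infty$.

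\medskip
\emph{Step 3: a shrinking map.} Identify $D$ with the unit disk so that $D\cap\ell$ is a diameter. Let $\mathcal D_0=\{D\}$. For $n\ge1$ choose a finite family $\mathcal D_n$ of disjoint closed round disks, centered on $\ell$ and meeting $K$, whose interiors cover $K$. We require each $\Delta\in\mathcal D_n$ to lie in the interior of a disk of $\mathcal D_{n-1}$, and both $\Delta$ and $f_0^n(\Delta)$ to have diameter less than $2^{-n}$.

We construct homeomorphisms $\chi_{n+1}$ supported in the disks of $\mathcal D_n$ so that $\Psi_n=\chi_1\circ\dots\circ\chi_n$ satisfies $\diam\Psi_n(\Delta)>1$ for all $\Delta\in\mathcal D_n$. This holds for $\Psi_0=\mathrm{id}$. Given $\Psi_n$ and $\Delta\in\mathcal D_n$, take a thin round collar $N_\Delta\subset\Delta$ of $\partial\Delta$, disjoint from the disks of $\mathcal D_{n+1}$. If it is thin enough, then $\diam\Psi_n(\Delta\setminus N_\Delta)>1$, and $N_\Delta$ has two radial segments whose $\Psi_n$--images are at distance greater than $1$. On $N_\Delta$ let $\chi_{n+1}$ be a triple Dehn twist. On the rest of $\Delta$ let it be a homeomorphism, equal to the identity on the boundary, that sends two points of each disk of $\mathcal D_{n+1}$ contained in $\Delta$ to points whose $\Psi_n$--images are at distance greater than $1$.

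The maps $\Psi_n^{-1}$ converge uniformly to a map $\Pi\colon D\to D$, which is the identity on $\partial D$ and restricts to a homeomorphism from $D\setminus\Pi^{-1}(K)$ onto $D\setminus K$. The inverse of this restriction equals $\Psi_n$ outside the disks of $\mathcal D_n$.

No path in $D\setminus\Pi^{-1}(\ell)$ converges to a point of $\Pi^{-1}(K)$. Otherwise its image under $\Pi$ would cross collars $N_\Delta$, $\Delta\in\mathcal D_n$, at arbitrarily late times without meeting $\ell$. The image of such a crossing under $\chi_{n+1}$ meets every radial segment of $N_\Delta$, so its image under $\Psi_{n+1}$ has diameter greater than $1$. The original path would have arbitrarily late subpaths of diameter greater than $1$, and could not converge.

\medskip
\emph{Step 4: the example.} Let $\varphi=f_0^n\circ\chi_{n+1}^{-1}\circ f_0^{-n}$ on $f_0^n(D)$ for $n\ge0$, and let $\varphi$ be the identity elsewhere. It is a homeomorphism, being supported in a sequence of disjoint disks whose diameters tend to $0$. Put $f=f_0\circ\varphi$, with the lift $F$ that equals $F_0$ outside the lifts of these disks. Then $f^n=f_0^n\circ\Psi_n^{-1}$ on $D$ for $n\ge0$.

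Define $h\colon U_1\to U_1$ as $f_0^n\circ\Pi\circ f^{-n}$ on $f_0^n(D)$, $n\in\Z$, and as the identity elsewhere. It is continuous and $h\circ f=f_0\circ h$. The set $U=h^{-1}(U_1\setminus(\ell\cup\{o\}))$ is open and $f$--invariant, and $h$ maps it homeomorphically onto the half--open annulus $U_1\setminus(\ell\cup\{o\})$. Let $X=\A\setminus U$. Its boundary is compact.

The point $o$ is accessible and its lifts are fixed by $F$, so $\rho=0$. The vertical ray above $\pi(z_1)$ meets the circles $\{t=n\}$, $n\in\N$, at points converging to $\pi(z_1)$, and each of these circles has only one point outside $U$. Thus $z_1\in\partial\X$ and $[0,1]\subset I$.

No point outside $U_1$ is accessible from $U$. To see this, note that the lift of $U_0\setminus h^{-1}(\ell)$ is a union of disjoint $F$--invariant strips, freely permuted by $T$. If such a point were accessible, a lift of it would be the landing point of a lead line $\gamma$ that crosses the collar and then stays in one strip. Every $F^n(\gamma)$ would have the same initial point as $\gamma$ and, apart from its landing point, would miss $T^{\pm1}(\gamma)$. The prime end of $U_1$ determined by $\gamma$ would then have a bounded orbit in the line of prime ends, and the prime end rotation number of $U_1$ would be $0$. But this number is $1$, because $\pi(z_1)$ is accessible from $U_1$ and $F(z_1)=T(z_1)$.

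Hence every accessible point $p\ne o$ lies in $h^{-1}(\ell)$, and its backward orbit in the cover converges to a lift of $o$. By Step 3, $h(p)$ belongs to no iterate of $K$, so $h(p)\in W$. Moreover $f^n(p)=f_0^n(h(p))$ for all large $n$, and likewise in the cover. Thus the forward orbit of each lift of $p$ is relatively compact as well.
\end{proof}

\end{document}
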